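\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The generalized hypercontractivity of Markov semigroups and its equivalence to the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}
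\maketitle

\begin{abstract}
Hariya extended the hypercontractivity of the Ornstein-Uhlenbeck semigroup from $L^p$-norms to the means generated by $\int^x c(y)^{\la}\,dy$, where $c$ is positive, $c'>0$ and $c/c'$ is concave. We prove that for every symmetric Markov semigroup, this family of inequalities is equivalent to the logarithmic Sobolev inequality, with the same constant. Neither a curvature bound nor the diffusion property is needed. The main step is that the logarithmic Sobolev inequality implies every $\Phi$-entropy inequality with $1/\Phi''$ concave. We also prove that Hariya's condition on $c$ is necessary, even at a single time. Without symmetry, the logarithmic Sobolev inequality gives the inequalities on the half-line at half the rate, and this factor is optimal. A result for arbitrary pairs of functions is also obtained.
\end{abstract}

\section{Introduction}\label{;intro}
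Given a probability space $(E,\mathcal F,\mu)$, we write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\mu)$. For an open interval $I\subset\R$, let $B(I)$ be the set of measurable functions on $E$ with values in a compact subset of $I$. A Markov operator is a positivity preserving linear operator $S$ on $L^2(\mu)$ with $S1=1$ and $\int Sf\,d\mu=\int f\,d\mu$; it acts as a contraction on every $L^p(\mu)$, $p\ge1$. A Markov semigroup is a strongly continuous semigroup $T=\{T_t\}_{t\ge0}$ of Markov operators. We denote its generator by $L$, with domain $D(L)$, and call $T$ symmetric if each $T_t$ is self-adjoint.

For $\rho>0$, consider the hypercontractivity
\begin{align}\label{;hc}
 \|T_tf\|_{e^{2\rho t}(p-1)+1}\le\|f\|_p,\qquad p>1,\ t\ge0,\ f\in L^p(\mu),
\end{align}
and the logarithmic Sobolev inequality
\begin{align}\label{;lsi}
 \Ent(g^2)\le\frac2\rho\ip{g}{-Lg},\qquad g\in D(L)\cap B((0,\infty)).
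\end{align}
Here $\Ent$ is the case $\Phi(x)=x\log x$ of the $\Phi$-entropy
\[
 \Ent^\Phi(g):=\int\Phi(g)\,d\mu-\Phi\Bigl(\int g\,d\mu\Bigr).
\]
Nelson \cite{nel} proved \eqref{;hc} with $\rho=1$ for the Ornstein-Uhlenbeck semigroup $Q=\{Q_t\}_{t\ge0}$ of the standard Gaussian measure $\gamma_d$ on $\R^d$. Gross \cite{gro} showed that \eqref{;hc} and \eqref{;lsi} are equivalent for symmetric semigroups.

Let $c\in C^1(I)$ be positive. Fix $x_0\in I$ and set, for $\la>0$,
\[
 U_\la(x):=\int_{x_0}^xc(y)^\la\,dy,\qquad
 M_\la(f):=U_\la^{-1}\Bigl(\int U_\la(f)\,d\mu\Bigr).
\]
The mean $M_\la(f)$ is defined whenever $f:E\to I$ satisfies $U_\la(f)\in L^1(\mu)$, and it does not depend on $x_0$. Hariya \cite[Theorem~1.1]{har1} proved, for $I=(0,\infty)$, that the condition
\begin{align}\label{;cond}\tag{C}
 \text{$c'>0$ and $c/c'$ is concave on $I$}
\end{align}
implies
\begin{align}\label{;har}
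 M_{e^{2t}}(Q_tf)\le M_1(f)
\end{align}
for all $t\ge0$. The choice $c(x)=x^{p-1}$ gives Nelson's inequality, and $c(x)=e^x$ gives its exponential variant.

The proof in \cite{har1} rests on the Clark-Ocone formula. In \cite{har2}, \eqref{;har} is related to the $\Phi$-entropy inequalities with $1/\Phi''$ concave. These are known for diffusions under the Bakry-\'Emery curvature condition \cite{amtu,cha}, so that \eqref{;har} passes to such diffusions. Ivanisvili and Kalantzopoulos \cite{ik} extended \eqref{;har} to complex time and to pairs of functions, again in Gauss space and under a concavity hypothesis. Hypercontractivity with respect to Luxemburg norms, a different problem, is studied in \cite{rz}. As far as we know, it has not been determined which semigroups satisfy Hariya's inequalities, nor whether \eqref{;cond} is needed.

In this paper we answer the first question for symmetric semigroups, and the second in full. The first answer is

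\begin{thm}\label{;tequiv}
 Let $T$ be a symmetric Markov semigroup and $\rho>0$. The following are equivalent.
 \begin{itemize}
 \item[\rm(i)] The hypercontractivity \eqref{;hc} holds.
 \item[\rm(ii)] The logarithmic Sobolev inequality \eqref{;lsi} holds.
 \item[\rm(iii)] For every open interval $I$, every positive $c\in C^1(I)$ satisfying \eqref{;cond}, and every measurable $f:E\to I$ with $f,\,U_1(f)\in L^1(\mu)$, we have
 \begin{align}\label{;genhc}
  M_{e^{2\rho t}}(T_tf)\le M_1(f)\quad\text{for all }t\ge0,
 \end{align}
 the left-hand side being well defined.
 \end{itemize}
\end{thm}

The new implication is (ii)$\Rightarrow$(iii). It comes from an inequality in which no semigroup appears. For a bounded measurable function $k$, put
\[
 \Lambda(k):=\frac14\sup_b\Ent\bigl((k+b)^2\bigr),
\]
where $b$ runs over the real numbers for which $k+b$ or $-(k+b)$ belongs to $B((0,\infty))$. The supremum over translates was used by Bobkov and G\"otze \cite{bg} in their study of \eqref{;lsi} on the line.

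\begin{prop}\label{;pstatic}
 Let $J$ be an open interval and let $\Phi\in C^2(J)$ be such that $\Phi''>0$ and $1/\Phi''$ is concave. Let $h$ be a primitive of $\sqrt{\Phi''}$. Then, on any probability space,
 \[
  \Ent^\Phi(g)\le\Lambda(h(g))\quad\text{for all }g\in B(J).
 \]
\end{prop}

It follows that the logarithmic Sobolev inequality is the strongest of these $\Phi$-entropy inequalities, with no loss in the constant; see Corollary~\ref{;cphi}. For power functions $\Phi$ this is classical \cite{bec,lo}.

The second answer is the converse of Hariya's theorem.

\begin{thm}\label{;tnec}
 Let $c\in C^1(I)$ be positive. Suppose that for one $d\ge1$ and one $t>0$, the inequality \eqref{;har} holds for all $f\in B(I)$. Then either $c$ is constant or $c$ satisfies \eqref{;cond}.
\end{thm}

\begin{rem}\label{;rrev}
 (1) For $I=(0,\infty)$, functions $f$ that take the value $0$ are also allowed in \cite{har1}. They are covered by applying \eqref{;genhc} to $\max\{f,\ve\}$ and letting $\ve\downarrow0$.

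 \noindent
 (2) Since $I$ is arbitrary, the reverse inequalities are included. If $c'<0$ and $c/c'$ is convex on $I$, then $x\mapsto c(-x)$ satisfies \eqref{;cond} on $-I$. Applying (iii) to $-f$, we get $M_{e^{2\rho t}}(T_tf)\ge M_1(f)$. This extends \cite[Proposition~5.1]{har1} to all symmetric semigroups satisfying \eqref{;lsi}; for powers, see \cite{mos}. By the same reflection, Theorem~\ref{;tnec} shows that this condition on a nonconstant $c$ is necessary as well.
\end{rem}

We also determine what \eqref{;lsi} yields when symmetry is dropped. For powers, the inequality below is a known extension of Gross's theorem; see \cite[Theorem~3.5]{ds}.

\begin{thm}\label{;tnonsym}
 Let $T$ be any Markov semigroup satisfying \eqref{;lsi}, and let $I$ be unbounded above. For $c$ and $f$ as in Theorem~\ref{;tequiv}\,{\rm(iii)},
 \begin{align}\label{;half}
  M_{e^{\rho t}}(T_tf)\le M_1(f)\quad\text{for all }t\ge0.
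 \end{align}
 For no $\theta>1$ can $e^{\rho t}$ be replaced by $e^{\theta\rho t}$, even for $c(x)=e^x$ and finite $E$.
\end{thm}

The paper is organized as follows. Section~\ref{;spre} collects preliminary lemmas. Proposition~\ref{;pstatic} is proven in Section~\ref{;sstatic}, Theorem~\ref{;tequiv} in Section~\ref{;sequiv}, and Theorem~\ref{;tnec} in Section~\ref{;snec}. Section~\ref{;snonsym} treats non-symmetric semigroups. In the last section we extend the real case of the theorem of \cite{ik} to symmetric semigroups, under a weaker condition which is also necessary for a parametrized form of the inequality.
\medskip

Throughout, $\psi'_+$ and $\psi'_-$ are the right and left derivatives of a function $\psi$. For a $C^1$-function $\Phi$, we write
\[
 D_\Phi(x,y):=\Phi(x)-\Phi(y)-\Phi'(y)(x-y).
\]

\section{Preliminaries}\label{;spre}
We begin with two changes of variable that preserve concavity.

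\begin{lem}\label{;lchange}
 Let $\psi$ be positive and concave on an open interval.

 \noindent
 {\rm(1)} If $h'=\psi^{-1/2}$, then $\sqrt\psi\circ h^{-1}$ is concave.

 \noindent
 {\rm(2)} If $G'>0$ and $G''/G'=\theta/\psi$ for some $\theta\in\R$, then $(G'\psi)\circ G^{-1}$ is concave.
\end{lem}

\begin{proof}
 Both functions are continuous. Their right derivatives are $\frac12\psi'_+\circ h^{-1}$ and $(\theta+\psi'_+)\circ G^{-1}$, respectively, and these are nonincreasing.
\end{proof}

The next two lemmas are standard. They allow us to compare energies pointwise, without questions of domains.

\begin{lem}\label{;ljoint}
 Let $S$ be a Markov operator and let $f$ be measurable with values in a compact interval $J$. There is a probability measure $\pi$ on $J\times J$ such that
 \[
  \ip{\vp_2(f)}{S\vp_1(f)}=\int\vp_1(x)\vp_2(y)\,\pi(dx,dy)
 \]
 for all continuous $\vp_1,\vp_2$. Both marginals of $\pi$ equal the law of $f$, and $\pi$ is symmetric if $S$ is self-adjoint.
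\end{lem}

\begin{proof}
 If $f$ takes finitely many values, give $(x,y)$ the mass $\ip{\boldsymbol 1_{\{f=y\}}}{S\boldsymbol 1_{\{f=x\}}}$. In general, approximate $f$ uniformly by such functions and take a weak limit point. The last assertions follow from the displayed identity.
\end{proof}

For a Markov semigroup $T$ and $\al>0$, set
\[
 S_\al:=\al(\al-L)^{-1}=\al\int_0^\infty e^{-\al s}T_s\,ds,\qquad
 \calE_\al(f,g):=\al\ip{g}{f-S_\al f}.
\]
Each $S_\al$ is a Markov operator with range in $D(L)$, self-adjoint if $T$ is symmetric, and $S_\al$ tends strongly to the identity as $\al\to\infty$. For $f\in D(L)$ we have $\al(f-S_\al f)=-S_\al Lf$, whence
\begin{align}\label{;limE}
 \lim_{\al\to\infty}\calE_\al(f,g)=\ip{g}{-Lf},\qquad g\in L^2(\mu).
\end{align}

\begin{lem}\label{;lres}
 If \eqref{;lsi} holds, then for every bounded measurable $k$,
 \[
  \Lambda(k)\le\frac1{2\rho}\liminf_{\al\to\infty}\calE_\al(k,k).
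 \]
\end{lem}

\begin{proof}
 Let $g=\pm(k+b)\in B((0,\infty))$ and $g_\al=S_\al g$. Since $-Lg_\al=\al(g-g_\al)$,
 \[
  \ip{g_\al}{-Lg_\al}=\calE_\al(g,g)-\al\|g-g_\al\|_2^2\le\calE_\al(g,g)=\calE_\al(k,k).
 \]
 The functions $g_\al$ take values in a fixed compact subset of $(0,\infty)$ and converge to $g$ in $L^2(\mu)$. Hence $\Ent(g_\al^2)\to\Ent(g^2)$, and the claim follows from \eqref{;lsi} applied to $g_\al$.
\end{proof}

Let $c$ now satisfy \eqref{;cond}. For $\la>0$, set
\[
 H_\la(x):=\int_{x_0}^xc^\la\log(c^\la)\,dy,\qquad
 \Phi_\la:=H_\la\circ U_\la^{-1},\qquad
 K_\la(x):=\int_{x_0}^x\sqrt{(c^\la)'}\,dy.
\]
Then $\Phi_\la'\circ U_\la=\la\log c$ and $(1/\Phi_\la'')\circ U_\la=c^\la\cdot c/(\la c')$. By Lemma~\ref{;lchange}\,(2), $1/\Phi_\la''$ is positive and concave. Moreover,
\begin{align}\label{;hK}
 K_\la\circ U_\la^{-1}\ \text{ is a primitive of }\ \sqrt{\Phi_\la''}.
\end{align}
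The following lemma is Gross's differentiation argument \cite{gro} for the means $M_\la$; the connection with $\Phi$-entropies is due to Hariya \cite{har2}.

\begin{lem}\label{;lgross}
 Let $T$ be a Markov semigroup, let $c$ satisfy \eqref{;cond}, and let $\kappa>0$.

 \noindent
 {\rm(1)} For $f\in D(L)\cap B(I)$, put $f_t=T_tf$, $\la=e^{2\kappa t}$ and $m(t)=M_\la(f_t)$. Then $m\in C^1([0,\infty))$ and
 \begin{align}\label{;deri}
  c(m(t))^\la\,m'(t)=2\kappa\Ent^{\Phi_\la}(U_\la(f_t))-\ip{c(f_t)^\la}{-Lf_t}.
 \end{align}

 \noindent
 {\rm(2)} Suppose that for all $\la\ge1$ and $f\in D(L)\cap B(I)$,
 \begin{align}\label{;crit}
  2\kappa\Ent^{\Phi_\la}(U_\la(f))\le\ip{c(f)^\la}{-Lf}.
 \end{align}
 Then Theorem~\ref{;tequiv}\,{\rm(iii)} holds for this $c$, with $\kappa$ in place of $\rho$.
\end{lem}

\begin{proof}
 (1) The map $t\mapsto f_t$ is $C^1$ in $L^2(\mu)$, the values of $f_t$ stay in a fixed compact subset of $I$, and $U_\la(x)$ is $C^2$ in $(\la,x)$. We may therefore differentiate the identity $U_\la(m(t))=\int U_\la(f_t)\,d\mu$. As $\partial_tU_{e^{2\kappa t}}=2\kappa H_\la$, we get
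 \[
  c(m)^\la m'+2\kappa H_\la(m)=\ip{c(f_t)^\la}{Lf_t}+2\kappa\int H_\la(f_t)\,d\mu,
 \]
 which is \eqref{;deri}.

 (2) Fix $t$ and $\la=e^{2\kappa t}$. By (1), $M_\la(T_tf)\le M_1(f)$ for $f\in D(L)\cap B(I)$. Approximating $f$ by $S_\al f$ extends this to $B(I)$.

 Let $f:E\to I$ satisfy $f,\,U_1(f)\in L^1(\mu)$. Then $T_tf\in I$ a.e. Indeed, if $l$ is a finite endpoint of $I$ and $A=\{T_tf=l\}$, then $\int(f-l)T_t^*\boldsymbol 1_A\,d\mu=0$, so that $T_t^*\boldsymbol 1_A=0$ and $\mu(A)=0$.

 Let $f_n$ be the truncation of $f$ to $I_n$, where the compact intervals $I_n\ni x_0$ increase to $I$. By dominated convergence, $f_n\to f$ in $L^1(\mu)$ and $M_1(f_n)\to M_1(f)$. Along a subsequence, $T_tf_n\to T_tf$ a.e. The function $U_\la(x)-c(x_0)^\la(x-x_0)$ is nonnegative by convexity. Fatou's lemma applied to it shows that $U_\la(T_tf)$ is integrable and that
 \[
  \int U_\la(T_tf)\,d\mu\le\liminf_{n\to\infty}U_\la(M_1(f_n))=U_\la(M_1(f)).\qedhere
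 \]
\end{proof}

\section{Proof of Proposition~\ref{;pstatic}}\label{;sstatic}
By Lemma~\ref{;lchange}\,(1), the function
\[
 \sigma:=(\Phi'')^{-1/2}\circ h^{-1}
\]
is positive and concave on $h(J)$. The idea is to replace $\sigma$ by a tangent line, since affine functions $\sigma$ correspond to the entropy and the variance. The point of tangency will depend on $g$.

Call $(\eta,\beta)\in h(J)\times\R$ a supporting pair if $\sigma'_+(\eta)\le\beta\sigma(\eta)\le\sigma'_-(\eta)$. For such a pair, put $\ell(s)=1+\beta(s-\eta)$. Then
\begin{align}\label{;tangent}
 0<\sigma(s)\le\sigma(\eta)\ell(s),\qquad s\in h(J).
\end{align}

\begin{lem}\label{;lpoint}
 Let $(\eta,\beta)$ be a supporting pair and $m=h^{-1}(\eta)$. For $x\in J$ and $z=h(x)$,
 \[
  D_\Phi(x,m)\le
  \begin{cases}
   \dfrac1{4\beta^2}\bigl\{\ell(z)^2\log\ell(z)^2-\ell(z)^2+1\bigr\}&\text{if }\beta\ne0,\\[3mm]
   \dfrac12(z-\eta)^2&\text{if }\beta=0.
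  \end{cases}
 \]
\end{lem}

\begin{proof}
 Since $(h^{-1})'=\sigma$, a change of variables gives
 \[
  D_\Phi(x,m)=\int_m^x\!\int_m^y\Phi''(y')\,dy'\,dy
  =\int_\eta^z\!\int_\eta^r\frac{\sigma(r)}{\sigma(s)}\,ds\,dr.
 \]
 Whether $z\ge\eta$ or $z<\eta$, this is an integral with positive sign over a triangle on which $s=\theta r+(1-\theta)\eta$ for some $\theta\in[0,1]$. Put $v=\sigma(r)/\sigma(\eta)$. By concavity, $\sigma(s)/\sigma(\eta)\ge\theta v+1-\theta$. By \eqref{;tangent}, $v\le\ell(r)$. As $v/(\theta v+1-\theta)$ is nondecreasing in $v>0$,
 \[
  \frac{\sigma(r)}{\sigma(s)}\le\frac{v}{\theta v+1-\theta}
  \le\frac{\ell(r)}{\theta\ell(r)+1-\theta}=\frac{\ell(r)}{\ell(s)}.
 \]
 If $\beta=0$, the resulting integral is $(z-\eta)^2/2$. If $\beta\ne0$, it is $\beta^{-1}\int_\eta^z\ell(r)\log\ell(r)\,dr$, which equals the stated expression.
\end{proof}

\begin{lem}\label{;lcenter}
 For every $k\in B(h(J))$, there is a supporting pair such that
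 \begin{align}\label{;center}
  \int(k-\eta)\bigl(1+\ell(k)\bigr)\,d\mu=0.
 \end{align}
\end{lem}

\begin{proof}
 Let $k$ take values in $[k_0,k_1]\subset h(J)$. The supporting pairs with $\eta\in[k_0,k_1]$ form a connected set. Indeed, this set is the image, under the continuous map $(\eta,y)\mapsto(\eta,y/\sigma(\eta))$, of the graph of the monotone function $\sigma'_+$ with its jumps filled in. The integral in \eqref{;center} is continuous in $(\eta,\beta)$. Since $\ell(k)>0$ by \eqref{;tangent}, it is nonnegative when $\eta=k_0$ and nonpositive when $\eta=k_1$. Hence it vanishes somewhere on this set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{;pstatic}]
 Set $k=h(g)$, take $(\eta,\beta)$ from Lemma~\ref{;lcenter}, and put $m=h^{-1}(\eta)$. We have
 \[
  \Ent^\Phi(g)=\int D_\Phi(g,m)\,d\mu-D_\Phi\Bigl(\int g\,d\mu,\,m\Bigr)\le\int D_\Phi(g,m)\,d\mu.
 \]
 Suppose that $\beta\ne0$. As $\ell(k)^2-1=\beta(k-\eta)(1+\ell(k))$, the identity \eqref{;center} says that $\int\ell(k)^2\,d\mu=1$. By Lemma~\ref{;lpoint} and the homogeneity of $\Ent$,
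 \[
  \Ent^\Phi(g)\le\frac1{4\beta^2}\Ent\bigl(\ell(k)^2\bigr)
  =\frac14\Ent\bigl((k-\eta+1/\beta)^2\bigr).
 \]
 The function $k-\eta+1/\beta=\ell(k)/\beta$ has constant sign and is bounded away from $0$. So the right-hand side is at most $\Lambda(k)$.

 If $\beta=0$, then \eqref{;center} says that $\eta=\int k\,d\mu$, and Lemma~\ref{;lpoint} gives $\Ent^\Phi(g)\le\frac12\Var(k)$. By Taylor's formula, $\Ent((k+b)^2)\to2\Var(k)$ as $b\to\infty$. Thus $\frac12\Var(k)\le\Lambda(k)$, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{;tequiv}}\label{;sequiv}
Besides Proposition~\ref{;pstatic}, we need one consequence of symmetry. Its proof is the usual argument for the Stroock-Varopoulos inequality \cite{var}.

\begin{lem}\label{;lsv}
 Let $T$ be symmetric and satisfy \eqref{;lsi}. Let $C\in C^1(I)$ with $C'>0$, and let $K$ be a primitive of $\sqrt{C'}$. Then for $f\in D(L)\cap B(I)$,
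 \[
  \Lambda(K(f))\le\frac1{2\rho}\ip{C(f)}{-Lf}.
 \]
\end{lem}

\begin{proof}
 Let $\pi_\al$ be the measure given by Lemma~\ref{;ljoint} for $S_\al$ and $f$. As its marginals agree,
 \begin{align}
  \calE_\al(K(f),K(f))&=\frac\al2\int(K(x)-K(y))^2\,d\pi_\al,\label{;eK}\\
  \calE_\al(f,C(f))&=\al\int C(y)(y-x)\,d\pi_\al.\label{;eC}
 \end{align}
 By symmetry, the integrand in \eqref{;eC} may be replaced by $\frac12(C(y)-C(x))(y-x)$. By the Schwarz inequality, this is at least $\frac12(K(x)-K(y))^2$. Hence $\calE_\al(K(f),K(f))\le\calE_\al(f,C(f))$, and we conclude by Lemma~\ref{;lres} and \eqref{;limE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{;tequiv}]
 Assume (ii). Let $c$ satisfy \eqref{;cond}, and let $\la\ge1$ and $f\in D(L)\cap B(I)$. By Proposition~\ref{;pstatic} and \eqref{;hK},
 \begin{align}\label{;key}
  \Ent^{\Phi_\la}(U_\la(f))\le\Lambda(K_\la(f)).
 \end{align}
 Lemma~\ref{;lsv} with $C=c^\la$ now yields \eqref{;crit} with $\kappa=\rho$. So (iii) follows from Lemma~\ref{;lgross}\,(2).

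 Assume (iii), and take $c(x)=x^{p-1}$ on $(0,\infty)$. Then $M_\la=\|\cdot\|_{\la(p-1)+1}$. Applying \eqref{;genhc} to $|f|+\ve$ and letting $\ve\downarrow0$, we obtain (i).

 Assume (i), and take $c(x)=x$ and $g\in D(L)\cap B((0,\infty))$. The function $m(t)=M_{e^{2\rho t}}(T_tg)$ satisfies $m'(0)\le0$. For this $c$ we have $\Ent^{\Phi_1}(U_1(g))=\frac14\Ent(g^2)$, so \eqref{;deri} at $t=0$ gives (ii).
\end{proof}

\begin{exm}
 Let $E=\{0,1\}^n$ carry the product of Bernoulli measures with parameter $\theta\in(0,1)$. Let $T_t$ resample each coordinate independently with probability $1-e^{-t}$. By \cite{ds}, the best constant in \eqref{;lsi} is
 \[
  \rho=\frac{2(1-2\theta)}{\log((1-\theta)/\theta)},
 \]
 to be read as $1$ when $\theta=1/2$. Hence \eqref{;genhc} holds on the cube with this $\rho$, for every $c$ satisfying \eqref{;cond}, and no larger $\rho$ works for all such $c$.
\end{exm}

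We close the section with the consequence for $\Phi$-entropies announced in the introduction.

\begin{cor}\label{;cphi}
 Let $\Phi$ be as in Proposition~\ref{;pstatic}.

 \noindent
 {\rm(1)} Suppose that a probability measure $\mu$ on $\R^d$ satisfies $\Ent(g^2)\le(2/\rho)\int|\nabla g|^2\,d\mu$ for all bounded $C^1$-functions $g$. Then for every $C^1$-function $g\in B(J)$,
 \[
  \Ent^\Phi(g)\le\frac1{2\rho}\int\Phi''(g)|\nabla g|^2\,d\mu.
 \]

 \noindent
 {\rm(2)} If $T$ is symmetric and satisfies \eqref{;lsi}, then for $g\in D(L)\cap B(J)$,
 \[
  \Ent^\Phi(g)\le\frac1{2\rho}\ip{\Phi'(g)}{-Lg}.
 \]
\end{cor}

\begin{proof}
 For (1), apply the hypothesis to $h(g)+b$ and use Proposition~\ref{;pstatic}. For (2), combine that proposition with Lemma~\ref{;lsv} for $C=\Phi'$.
\end{proof}

\section{Proof of Theorem~\ref{;tnec}}\label{;snec}
We test \eqref{;har} on small perturbations of a constant $x$ by the first two Hermite polynomials. The terms of second order cancel, and the condition appears at the fourth order. Since $c$ is only $C^1$, we average over $x$ before expanding.

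Put $w=\log c$ and $a=w'$. Fix $b\in\R$ and a nonnegative $\vp\in C_c^\infty(I)$, and choose $\ve_0>0$ with $\supp\vp+[-\ve_0,\ve_0]\subset I$. Let $Z$ be the first coordinate on $\R^d$, and write $\ex$ for integration with respect to $\gamma_d$. For $\delta>0$, set
\[
 Y_\delta=\delta Z+b\delta^2(Z^2-1),
\]
so that $Q_tY_\delta=Y_{e^{-t}\delta}$. Let $\hat Y_\delta$ be the truncation of $Y_\delta$ to $[-\ve_0,\ve_0]$. For all $p,n\ge1$ we have $|Y_\delta-\hat Y_\delta|\le|Y_\delta|^n/\ve_0^{n-1}$, and therefore
\begin{align}\label{;trunc}
 \|Y_\delta-\hat Y_\delta\|_p=O(\delta^n)\quad\text{as }\delta\to0.
\end{align}
For $x\in\supp\vp$, define $N_\la(x,\delta)=M_\la(x+\hat Y_\delta)-x$.

\begin{lem}\label{;lexp}
 For each $\la>0$, as $\delta\to0$,
 \[
  \int N_\la(x,\delta)\vp(x)\,dx
  =\frac{\la\delta^2}2\int a\vp\,dx+\la\delta^4A_1+\la^2\delta^4A_2+o(\delta^4),
 \]
 where
 \[
  A_1=\int a\Bigl(\frac18\vp''-b\vp'+b^2\vp\Bigr)dx,\qquad
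  A_2=\int a^2\Bigl(b\vp-\frac3{16}\vp'\Bigr)dx.
 \]
\end{lem}

\begin{proof}
 All estimates below are uniform in $x\in\supp\vp$. By \eqref{;trunc}, up to errors $O(\delta^5)$, the first four moments of $\hat Y=\hat Y_\delta$ are
 \begin{align}\label{;mom}
  0,\qquad\delta^2+2b^2\delta^4,\qquad6b\delta^4,\qquad3\delta^4.
 \end{align}
 Put $W_x(s)=w(x+s)-w(x)=a(x)s+o(s)$ and $F_x(y)=\int_0^ye^{\la W_x(s)}\,ds$. Then $N=N_\la(x,\delta)$ is determined by $F_x(N)=\ex F_x(\hat Y)$, and
 \[
  F_x(y)=y+\la\int_0^yW_x\,ds+\frac{\la^2}2\int_0^yW_x^2\,ds+\frac{\la^3a(x)^3}{24}y^4+o(y^4).
 \]
 In particular, $F_x(y)=y+\frac12\la a(x)y^2+o(y^2)$. This gives first $N=\frac12\la a(x)\delta^2+o(\delta^2)$, and then
 \[
  F_x(N)=N+\frac18\la^3a(x)^3\delta^4+o(\delta^4).
 \]
 By \eqref{;mom} and dominated convergence, the last two terms of $F_x(y)$ contribute $\frac18\la^3a(x)^3\delta^4+o(\delta^4)$ to $\ex F_x(\hat Y)$. The terms in $\la^3$ thus cancel. With
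 \[
  V_j(s)=\int W_x(s)^j\vp(x)\,dx,\qquad\Gamma_j(y)=\int_0^yV_j(s)\,ds,
 \]
 we obtain
 \begin{align}\label{;Nexp}
  \int N\vp\,dx=\la\,\ex\Gamma_1(\hat Y)+\frac{\la^2}2\,\ex\Gamma_2(\hat Y)+o(\delta^4).
 \end{align}

 Since $V_1'(s)=\int a(x)\vp(x-s)\,dx$ is smooth in $s$,
 \[
  \Gamma_1(y)=\frac{y^2}2\int a\vp\,dx-\frac{y^3}6\int a\vp'\,dx+\frac{y^4}{24}\int a\vp''\,dx+O(|y|^5).
 \]
 By \eqref{;mom}, $\ex\Gamma_1(\hat Y)=\frac12\delta^2\int a\vp\,dx+\delta^4A_1+O(\delta^5)$.

 Next, $V_2(s)=s^2\int a^2\vp\,dx+o(s^2)$. A translation of $x$ in $V_2(-s)$ shows that
 \[
  V_2(s)-V_2(-s)=\int W_x(s)^2\bigl(\vp(x)-\vp(x+s)\bigr)\,dx=-s^3\int a^2\vp'\,dx+o(s^3).
 \]
 Let $\hat Z$ be the truncation of $\delta Z$ to $[-\ve_0,\ve_0]$. Its law is symmetric, so
 \[
  \ex\Gamma_2(\hat Z)=\frac12\,\ex\int_0^{\hat Z}\bigl(V_2(s)-V_2(-s)\bigr)\,ds
  =-\frac38\delta^4\int a^2\vp'\,dx+o(\delta^4).
 \]
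 As $\delta\to0$, the variables $\hat Y/\delta$ and $\hat Z/\delta$ tend to $Z$, and $(\hat Y-\hat Z)/\delta^2$ tends to $b(Z^2-1)$. All three are dominated by a polynomial in $|Z|$. Since $\ex[Z^2(Z^2-1)]=2$,
 \[
  \ex\Gamma_2(\hat Y)-\ex\Gamma_2(\hat Z)=\ex\int_{\hat Z}^{\hat Y}V_2(s)\,ds
  =2b\delta^4\int a^2\vp\,dx+o(\delta^4).
 \]
 Hence $\ex\Gamma_2(\hat Y)=2\delta^4A_2+o(\delta^4)$. Substitution into \eqref{;Nexp} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{;tnec}]
 Let $\la=e^{2t}>1$. By \eqref{;trunc},
 \[
  \|Q_t\hat Y_\delta-\hat Y_{\delta/\sqrt\la}\|_1=O(\delta^5).
 \]
 On functions with values in a fixed compact subset of $I$, the mean $M_\la$ is Lipschitz for the $L^1$-norm. So \eqref{;har} for $f=x+\hat Y_\delta$ gives
 \[
  N_\la(x,\delta/\sqrt\la)\le N_1(x,\delta)+O(\delta^5),
 \]
 uniformly in $x\in\supp\vp$. Integrate against $\vp$ and apply Lemma~\ref{;lexp}. The terms in $\delta^2$ cancel, and so do those containing $A_2$. What remains is $A_1/\la\le A_1$, that is, $A_1\ge0$.

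 This holds for all $b$ and $\vp$. Let $a_n$ be the convolutions of $a$ with a sequence of nonnegative mollifiers. On any compact subinterval of $I$, for large $n$,
 \[
  \frac18a_n''+b\,a_n'+b^2a_n\ge0\quad\text{for all }b\in\R.
 \]
 Consequently $a_n\ge0$, $a_n''\ge0$ and $2(a_n')^2\le a_na_n''$. For $\ve>0$ it follows that
 \[
  \Bigl(\frac1{a_n+\ve}\Bigr)''=\frac{2(a_n')^2-(a_n+\ve)a_n''}{(a_n+\ve)^3}\le0.
 \]
 Letting $n\to\infty$, we find that $a\ge0$ and that $1/(a+\ve)$ is concave on $I$.

 Suppose that $a(x_1)=0$ for some $x_1\in I$. Every $x\in I$ can be written as $\theta x_1+(1-\theta)x_2$ with $x_2\in I$ and $\theta\in(0,1)$. Then $1/(a(x)+\ve)\ge\theta/\ve$ for all $\ve>0$, so $a(x)=0$, and $c$ is constant. Otherwise $a>0$ on $I$, and letting $\ve\downarrow0$ shows that $c/c'=1/a$ is concave.
\end{proof}

\begin{exm}
 In \cite[Example~4.1]{har1}, \eqref{;har} is obtained for $c(x)=x^{\al+\beta-1}\exp(x^\beta)$ with $\al+\beta\ge1$ and $0<\beta\le1$. If $\beta>1$, then $c/c'$ is positive and tends to $0$ at infinity, so it is not concave on $(0,\infty)$. In that case \eqref{;har} fails for every $t>0$.
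\end{exm}

\section{On non-symmetric semigroups}\label{;snonsym}
In the proof of Theorem~\ref{;tequiv}, symmetry was used only in Lemma~\ref{;lsv}. To prove Theorem~\ref{;tnonsym}, we replace that lemma by the following pointwise bound.

\begin{lem}\label{;lbreg}
 Let $I$ be unbounded above and let $c$ satisfy \eqref{;cond}. Then for $\la>0$ and $x,y\in I$,
 \[
  D_{U_\la}(x,y)\ge\frac14\bigl(K_\la(x)-K_\la(y)\bigr)^2.
 \]
\end{lem}

\begin{proof}
 Write $C=c^\la$ and $K=K_\la$, and set
 \[
  \sigma=(C/\sqrt{C'})\circ K^{-1},\qquad\tau=(1/\sqrt{C'})\circ K^{-1}.
 \]
 By \eqref{;hK}, $\sigma$ is the concave function associated with $\Phi_\la$ in Section~\ref{;sstatic}. A positive concave function on $I$ is nondecreasing, since $I$ is unbounded above. Hence $\sigma\tau=(C/C')\circ K^{-1}$ is nondecreasing, and so is $\sigma/\tau=C\circ K^{-1}$.

 Let $k_0<k_1$ be the numbers $K(x),K(y)$ in increasing order, the case $x=y$ being trivial. For $k_0<s<r<k_1$, these two monotonicities give
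 \[
  \min\Bigl\{\frac{\tau(r)}{\tau(s)},\frac{\tau(s)}{\tau(r)}\Bigr\}\ge\frac{\sigma(s)}{\sigma(r)}\ge\frac{s-k_0}{r-k_0},
 \]
 where the last step uses that $\sigma$ is positive and concave. Changing variables as in Lemma~\ref{;lpoint}, we conclude that
 \[
  D_{U_\la}(x,y)=\int_{K(y)}^{K(x)}\!\int_{K(y)}^r\frac{\tau(r)}{\tau(s)}\,ds\,dr
  \ge\int_{k_0}^{k_1}\!\int_{k_0}^r\frac{s-k_0}{r-k_0}\,ds\,dr=\frac{(k_1-k_0)^2}4.\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{;tnonsym}]
 Let $f\in D(L)\cap B(I)$ and $\la\ge1$. The identities \eqref{;eK} and \eqref{;eC} do not require symmetry. Since the marginals of $\pi_\al$ agree, \eqref{;eC} with $C=c^\la$ and Lemma~\ref{;lbreg} give
 \[
  \calE_\al(f,c(f)^\la)=\al\int D_{U_\la}(x,y)\,d\pi_\al\ge\frac12\calE_\al(K_\la(f),K_\la(f)).
 \]
 Together with \eqref{;key}, Lemma~\ref{;lres} and \eqref{;limE}, this yields \eqref{;crit} with $\kappa=\rho/2$. Now \eqref{;half} follows from Lemma~\ref{;lgross}\,(2).

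 We turn to the optimality. For small $\delta>0$, put $l=\log(1/\delta)$ and $N=\lceil l^2\rceil$. On $E=\{0,1,\dots,N\}$, let $\mu_1=\delta$ and $\mu_i=\delta^2$ for $2\le i\le N$, and let $\mu_0$ be the remaining mass. With indices taken modulo $N+1$, define
 \[
  (Lg)_i=\frac{g_{i+1}-g_i}{\mu_i}.
 \]
 Then $\mu$ is invariant, and $\calE(g):=\ip g{-Lg}=\frac12\sum_i(g_i-g_{i+1})^2$.

 Rothaus's lemma \cite[Lemma~5.1.4]{bgl} states that $\Ent((k+b)^2)\le\Ent(k^2)+2\|k\|_2^2$ for every $b\in\R$. We apply it to $k=g-g_0$. We have $k_i^2\le\|k\|_2^2/\mu_i$, $k_1^2\le2\calE(g)$ and $k_i^2\le2N\calE(g)$. Therefore
 \[
  \Ent(g^2)\le\sum_{i=1}^N\mu_ik_i^2\Bigl(\log\frac1{\mu_i}+2\Bigr)
  \le2\bigl\{\delta(l+2)+N^2\delta^2(2l+2)\bigr\}\calE(g).
 \]
 Thus \eqref{;lsi} holds with a constant $\rho$ such that $\rho\delta l\to1$ as $\delta\to0$.

 Take $f_0=-2l$ and $f_i=-2l(i-1)/N$ for $1\le i\le N$. Then
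 \[
  \ip{e^f}{-Lf}=\sum_ie^{f_i}(f_i-f_{i+1})\le\frac{2l/N}{1-e^{-2l/N}}\longrightarrow1.
 \]
 On the other hand, $\int e^f\,d\mu=\delta+O(N\delta^2)$ and $\int fe^f\,d\mu=O(lN\delta^2)$, so that $\rho\Ent(e^f)\to1$. For $c(x)=e^x$ and $2\kappa=\theta\rho$, the right-hand side of \eqref{;deri} at $t=0$ is
 \[
  \theta\rho\Ent(e^f)-\ip{e^f}{-Lf}.
 \]
 If $\theta>1$, this is positive for small $\delta$, and then $M_{e^{\theta\rho t}}(T_tf)>M_1(f)$ for small $t>0$. Adding a constant to $f$ does not affect this inequality, so we may arrange that $f\in B(I)$.
\end{proof}

\begin{rem}
 The implication (i)$\Rightarrow$(ii) did not use symmetry, so \eqref{;hc} implies \eqref{;half} for every Markov semigroup. The example above concerns the weaker hypothesis \eqref{;lsi}. We do not know whether, without symmetry, \eqref{;hc} for all $p>1$ implies \eqref{;genhc} on $(0,\infty)$ at the full rate.
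\end{rem}

\section{On general pairs of functions}\label{;spairs}
Let $P,R\in C^2(I)$ have positive derivatives, and set $F=R\circ P^{-1}$ on $J=P(I)$. Fix $t>0$ and put $r=e^{-2\rho t}$. We consider the inequality
\begin{align}\label{;pair}
 \int F\Bigl(\sum_{i=1}^n\theta_iP(T_tf_i)\Bigr)d\mu\le F\Bigl(\sum_{i=1}^n\theta_i\int P(f_i)\,d\mu\Bigr),
\end{align}
where $f_i\in B(I)$, $\theta_i>0$ and $\sum_i\theta_i=1$. For $n=1$, it says that the $R$-mean of $T_tf$ does not exceed the $P$-mean of $f$. Define on $J$
\[
 a_-=\frac r{1-r}\,\frac{F''}{F'},\qquad a_+=\frac{P''}{(P')^2}\circ P^{-1}.
\]
For the Ornstein-Uhlenbeck semigroup and $n=1$, the local condition of \cite{ik} at real time is $rR''/R'\le P''/P'$, which is the same as $a_-\le a_+$. It is shown in \cite{ik} to be necessary, and to be sufficient, under growth assumptions, when $a_->0$ and $1/a_-$ is concave. Theorem~\ref{;tnec} shows that the local condition alone is not sufficient, because $a_-=a_+$ for the pair $(U_1,U_{1/r})$, whatever $c$ is.

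Consider the following condition:
\begin{align}\label{;sand}\tag{S}
 \begin{gathered}
 \text{there is a function $a$ on $J$ with $a_-\le a\le a_+$ such that}\\
 \text{either $a\equiv0$, or $a>0$ and $1/a$ is concave.}
 \end{gathered}
\end{align}

\begin{thm}\label{;tpair}
 Let $T$ be symmetric and satisfy \eqref{;lsi}. If \eqref{;sand} holds, then \eqref{;pair} holds for all $n$, $\theta_i$ and $f_i$. The converse is true if the spectral gap of $-L$ equals $\rho$, as it does for the Ornstein-Uhlenbeck semigroup and for the uniform measure on the cube.
\end{thm}

\begin{proof}
 Assume \eqref{;sand}. If $a\equiv0$, then $F$ is concave and $P$ is convex, and \eqref{;pair} follows from Jensen's inequality. Otherwise, let $A$ be a primitive of $a$, and define $k$ and $G$ on $J$ by
 \[
  k'=e^{-A},\qquad G'=e^{(1/r-1)A}.
 \]
 Write $\mathfrak M(\xi)=G^{-1}(\int G(\xi)\,d\mu)$ for $\xi\in B(J)$.

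 The function $c=(k^{-1})'$ has $c/c'=(k'/a)\circ k^{-1}$. It satisfies \eqref{;cond} on $k(J)$, by Lemma~\ref{;lchange}\,(2) with $\theta=-1$. Also $(G\circ k^{-1})'=c^{1/r}$. Theorem~\ref{;tequiv} therefore gives
 \[
  \mathfrak M\bigl(k^{-1}(T_tg)\bigr)\le\int k^{-1}(g)\,d\mu,\qquad g\in B(k(J)).
 \]
 The inequality $a\le a_+$ means that $k\circ P$ is convex. With $g=k(P(f))$, Jensen's inequality gives $P(T_tf)\le k^{-1}(T_tg)$, and hence
 \begin{align}\label{;single}
  \mathfrak M(P(T_tf))\le\int P(f)\,d\mu,\qquad f\in B(I).
 \end{align}

 Next, $\mathfrak M$ is convex; this is classical (cf.\ \cite[Theorem~106]{hlp}), and we recall the reason. Along a segment $\xi_s=\xi+s\zeta$, the function $m(s)=\mathfrak M(\xi_s)$ satisfies
 \[
  G'(m)m'=\int G'(\xi_s)\zeta\,d\mu,\qquad
  G'(m)m''=\int G''(\xi_s)\zeta^2\,d\mu-G''(m)(m')^2.
 \]
 By Lemma~\ref{;lchange}\,(2), $((G')^2/G'')\circ G^{-1}$ is concave. The Schwarz and Jensen inequalities then give
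 \[
  (G'(m)m')^2\le\frac{G'(m)^2}{G''(m)}\int G''(\xi_s)\zeta^2\,d\mu,
 \]
 so that $m''\ge0$.

 Finally, $a_-\le a$ means that $F\circ G^{-1}$ is concave, so $F^{-1}(\int F(\xi)\,d\mu)\le\mathfrak M(\xi)$. Apply this to $\xi=\sum_i\theta_iP(T_tf_i)$. The convexity of $\mathfrak M$ and \eqref{;single} now yield \eqref{;pair}.

 For the converse, let $\zeta$ be bounded with $\int\zeta\,d\mu=0$ and $\|\zeta\|_2=1$, and put $s=\|T_t\zeta\|_2^2$. Given $\xi_i\in J$ and $y_i\in\R$, take
 \[
  f_i=x_i+\ve\frac{y_i}{P'(x_i)}\zeta,\qquad x_i=P^{-1}(\xi_i),
 \]
 and write $\bar\xi=\sum_i\theta_i\xi_i$. Comparing the terms of order $\ve^2$ in \eqref{;pair}, we get
 \[
  s\,\frac{F''}{F'}(\bar\xi)\Bigl(\sum_i\theta_iy_i\Bigr)^2\le(1-s)\sum_i\theta_ia_+(\xi_i)y_i^2.
 \]
 By the assumption on the spectral gap, $s$ can be taken arbitrarily close to $r$. Hence
 \begin{align}\label{;hess}
  a_-(\bar\xi)\Bigl(\sum_i\theta_iy_i\Bigr)^2\le\sum_i\theta_ia_+(\xi_i)y_i^2.
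 \end{align}
 Taking $n=2$, $\xi_1=\xi_2$ and $\sum_i\theta_iy_i=0$, we see that $a_+\ge0$.

 If $a_+(\xi_1)=0$ for some $\xi_1$, take $n=2$ and $(y_1,y_2)=(1,0)$. Since $\bar\xi$ can be any point of $J$, we obtain $a_-\le0$, and \eqref{;sand} holds with $a\equiv0$.

 If $a_+>0$ on $J$, take $y_i=1/a_+(\xi_i)$ in \eqref{;hess} to get $a_-(\bar\xi)\sum_i\theta_i/a_+(\xi_i)\le1$. Let $\chi(\xi)$ be the supremum of $\sum_i\theta_i/a_+(\xi_i)$ over all representations $\xi=\sum_i\theta_i\xi_i$. Then $\chi$ is concave with values in $(0,\infty]$, so it is either finite on $J$ or identically infinite. In both cases $a=1/\chi$ satisfies \eqref{;sand}.
\end{proof}

\begin{rem}
 The choice $a=a_-$ recovers the real case of the sufficient condition in \cite{ik}, now for every symmetric semigroup satisfying \eqref{;lsi}. The converse in Theorem~\ref{;tpair} uses all values of $n$. For the Ornstein-Uhlenbeck semigroup and $n=1$ alone, Theorems~\ref{;tequiv} and \ref{;tnec} settle the case $a_-=a_+$; we have no characterization of all pairs in that setting.
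\end{rem}

\end{document}
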